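\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Halmos}{\hfill$\square$\medskip}

\begin{document}
\title{Distributionally Robust Auctions with Deferred Inspection and Many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
A seller allocates one good among $J$ agents, holds their bids as deposits, observes their values afterwards, and rewards truthful reports. She knows $N$ moments of each value and nothing about the correlation between values. For this problem, no explicit multi-agent solution was known, and numerical evidence suggested that three agents suffice to guarantee the mean value. We show that no finite number of agents suffices, and we determine the shortfall up to a factor $1+o(1)$. It is $\omega J e^{-1/r}$, where $r(1+\ln(1/r))=1/J$ and $\omega$ is the largest atom at zero that the moments allow. The shortfall is therefore $\exp(-(1+o(1))J\ln J)$, and a single mechanism attains the asymptotic formula for all moments at once. For every $J\ge3$, we also give a closed-form dominant-strategy mechanism that collects at least the average bid outside a small neighborhood of the origin. It is exactly optimal for every symmetric set of marginals supported above an explicit bound, which is about $10^{-5}$ for five agents. We locate the sharp threshold for such exact extraction and extend the guarantees to asymmetric agents and noisy inspection.

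\tableofcontents

\section{Introduction}

Many sellers eventually learn what their goods were worth to the buyers. A platform that allocates storage space sees the resulting sales, and a manufacturer sees the turnover of its retailers. Such a seller can ask for a deposit and return part of it once a report has been confirmed. She usually faces several buyers, and she rarely knows their joint value distribution. This paper asks how much revenue she can guarantee, and with which mechanism.

\subsection{Prior Work}

\citet{alaei} introduced auctions with deferred inspection and rewards under a common prior. \citet{bb} replaced the prior by moment information. They derive optimal single-agent contracts for a wide range of means, but their multi-agent mechanisms are numerical solutions of discretized programs. For three or more agents with mean $\mu$, they conclude from a $40$-point grid that the seller can guarantee $\mu$, so that the Dirac distribution at the mean is a worst case. They obtain no closed form and regard simple mechanisms as out of reach in this setting.

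\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, solves the symmetric multi-agent problem asymptotically, for any number of known moments. It gives the difference between the mean and the optimal guarantee, including the leading constant. This difference is positive for every $J$, so the conclusion of \citet{bb} for three or more agents is false on their type space $[0,1]$. It vanishes faster than any exponential in $J$, which is impossible without inspection.

Second, we show that simple mechanisms do exist. Theorem~\ref{thm:simple} gives one in closed form for every $J\ge3$. It uses no distributional information, and the bound on its loss is within a factor $O(J\ln^2J)$ of the optimal loss. When types are bounded away from zero, it is exactly optimal for arbitrary symmetric information about the marginals (Corollary~\ref{cor:exact}). Theorem~\ref{thm:threshold} determines, up to a factor $1+o(1)$, how far from zero the types must be for any mechanism to guarantee the mean.

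Third, we show that the phenomenon needs neither identical agents nor perfect inspection (Section~\ref{sec:ext}).

\subsection{Illustration}

The closed-form mechanism distinguishes two situations. If one bid exceeds the sum of all others, only that bidder is served. His probability of winning is logarithmic in his lead, and he pays the average bid. Otherwise, the good is shared in proportion to the bids, with a cap of $2/J$, and each agent pays his full value for his share.

Let $J=5$. At the bids $(0.5,0.4,0.3,0.2,0.1)$, the good is shared and the revenue is about $0.37$. At $(0.9,0.02,0.01,0.01,0.01)$, the first agent wins with probability about $0.66$ and pays the average bid $0.19$. A second-price auction would collect $0.02$. Table~\ref{tab} shows how quickly the guarantee approaches the mean.

\begin{table}[ht]
\centering
\caption{Shortfall from the mean}\label{tab}
\begin{tabular}{ccccc}
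\toprule
$J$ & Lower bound & $\Delta_J$ & Upper bound & Zero if all types exceed\\
\midrule
3 & $1.3\cdot10^{-4}$ & $1.6\cdot10^{-4}$ & $1.9\cdot10^{-2}$ & $7.5\cdot10^{-2}$\\
4 & $1.2\cdot10^{-6}$ & $1.5\cdot10^{-6}$ & $3.2\cdot10^{-4}$ & $1.3\cdot10^{-3}$\\
5 & $9.3\cdot10^{-9}$ & $1.1\cdot10^{-8}$ & $3.2\cdot10^{-6}$ & $1.3\cdot10^{-5}$\\
10 & $5.1\cdot10^{-21}$ & $5.8\cdot10^{-21}$ & $5.2\cdot10^{-18}$ & $2.1\cdot10^{-17}$\\
\bottomrule
\end{tabular}
\par\smallskip
{\footnotesize For a known mean $\mu\ge0.01$, the lower bound (Lemma~\ref{lem:upper} with $m=4,6,7,13$) and the asymptotic formula $\Delta_J$ are to be multiplied by $1-\mu$. The last two columns come from Theorem~\ref{thm:simple}.}
\end{table}

\subsection{Organization of the paper}

Section~\ref{sec:lit} discusses related work. Section~\ref{sec:main} states the model and the main theorem, and then presents the adversary's distributions and the two mechanisms. Section~\ref{sec:ext} contains the extensions and Section~\ref{sec:end} concludes. The proofs are in the Appendix.

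\section{Related Literature}\label{sec:lit}

The closest papers are \citet{alaei} and \citet{bb}. From the former we take the model and the device of charging each type the amount allowed by his tightest incentive constraint. From the latter we take the robust formulation. We also borrow the form of their adversarial distributions, in which probabilities are inversely proportional to types and each type is tempted by the next lower one. Their distributions use up to three types per agent. With $J$ agents, ours need more than $J$. Verification without transfers is studied by \citet{bdl} and \citet{mz}.

Without inspection, \citet{carrasco} solve the single-buyer moment problem. For a known mean, their solution pairs a logarithmic allocation with an equal-revenue distribution, and both ideas reappear below. For several buyers with known means, \citet{kocyigit} optimize over mechanisms that serve only a highest bidder. \citet{che} optimizes over a class of competitive mechanisms and obtains a loss of order $1/J$. \citet{heli} and \citet{zhang} treat known marginals, and \citet{bachrach} treat known expectations of order statistics. Our mechanisms deliberately serve lower bidders, and our upper bounds apply to all mechanisms.

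Proportional sharing goes back to the contest of \citet{tullock}, and \citet{brooksdu} use it in robust common-value auctions. It is natural here because an agent who lies forfeits his bid, as in a contest. Finally, \citet{cm} extract the surplus using a known correlation structure and interim participation constraints. We assume no knowledge of the correlation and impose participation ex post.

\section{Symmetric Multiple Agents}\label{sec:main}

\subsection{The Model}

There are $J\ge2$ agents with types $\bnu\in[0,1]^J$. Each agent deposits his report. After the allocation, the seller observes the types, keeps the deposits of liars, and may refund truthful agents. A mechanism consists of Borel allocations $x_j\ge0$ with $\sum_jx_j\le1$ and net payments $p_j$. As in \citet{bb}, it is \emph{feasible} if, for all $j$, $\bnu$ and $t\in[0,1]$,
\begin{align}
p_j(\bnu)&\le \nu_j\big(x_j(\bnu)-x_j(t,\bnu_{-j})\big)+t,\tag{DS-IC}\label{IC}\\
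p_j(\bnu)&\le \nu_jx_j(\bnu).\tag{EP-IR}\label{IR}
\end{align}
Write $R=\sum_jp_j$ for the revenue, $T=\sum_j\nu_j$ for the total value, and $\bar\nu=T/J$.

Let $\mathcal F_\bk$ be the set of distributions on $[0,1]$ whose first $N$ moments are $\bk=(k_1,\dots,k_N)$. Let $\mathcal P_\bk$ contain all distributions on $[0,1]^J$ with every marginal in $\mathcal F_\bk$. The optimal guarantee is
\[
z_J(\bk)=\sup_{(x,p)\text{ feasible}}\ \inf_{\mathbb P\in\mathcal P_\bk}\E_{\mathbb P}[R].
\]
We keep the usual nondegeneracy condition.

\begin{assumption}\label{ass}
The vector $\bk$ is interior to the set of moment vectors of distributions on $[0,1]$.
\end{assumption}

The adversary can make all types equal, in which case \eqref{IR} gives $R\le\bar\nu$. Hence $z_J(\bk)\le k_1$.

The function $\Lambda(s)=s(1+\ln(1/s))$ increases from $0$ to $1$ on $(0,1]$. Throughout, let
\[
\lambda=1/J,\qquad r=\Lambda^{-1}(\lambda),\qquad \Delta_J=Je^{-1/r},\qquad \omega(\bk)=\max_{F\in\mathcal F_\bk}F(\{0\}).
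\]
The maximum exists by weak compactness, and Assumption~\ref{ass} gives $0<\omega(\bk)<1$. It equals $1-k_1$ for $N=1$ and $1-k_1^2/k_2$ for $N=2$. Iterating $1/r=J(1+\ln(1/r))$ gives
\[
1/r=J\big(\ln J+\ln\ln J+1+o(1)\big).
\]

\begin{theorem}\label{thm:main}
For every $J\ge2$, we have $z_J(\bk)<k_1$. For fixed $\bk$ and $J\to\infty$,
\[
z_J(\bk)=k_1-(1+o(1))\,\omega(\bk)\,\Delta_J .
\]
This formula is attained by a mechanism that depends on $J$ alone. If $N=1$, the $o(1)$ term is $O(\ln^2J/J)$.
\end{theorem}

Thus the higher moments matter, at this order, only through the probability that they allow the adversary to place near zero.

\subsection{Upper Bounds on Revenue}

For an integer $m\ge2$ and $\rho\in(0,1)$, let $F_{m,\rho}$ put probability $\kappa/t_i$ on the type $t_i=\rho^{m-i}$, $i=1,\dots,m$, where $\kappa=\rho^{m-1}(1-\rho)/(1-\rho^m)$.

\begin{lemma}\label{lem:upper}
If the types are independent draws from $F_{m,\rho}$, every feasible mechanism satisfies
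\begin{equation}\label{eq:chain}
\E[\bar\nu-R]\ge\kappa\big(m-J-J(m-1)\rho\big).
\end{equation}
For $m>J$ and $\rho=\lambda-1/m$, the right side is at least $J(1-\rho)\rho^m$. For $m=\lceil1/(\lambda-r)\rceil$, this quantity is at least $\Delta_J/4$, and at least $(1-O(\ln^2J/J))\Delta_J$.
\end{lemma}

\textbf{Example.} Let $J=3$. Draw the types independently from $\frac1{1728},\frac1{144},\frac1{12},1$, with probabilities in the ratio $1728:144:12:1$. The mean is $4/1885$, and the revenue is at most $3.75/1885$. Mixing with the profile $(1,1,1)$ gives
\[
z_3(\mu)\le\mu-\frac{1-\mu}{7540}\qquad\text{for all }\mu\in[4/1885,1).
\]
The two lowest types lie below the mesh of a $40$-point grid, so such a grid cannot detect this distribution.

The lemma uses only interim constraints. The upper bound in Theorem~\ref{thm:main} therefore also applies to a seller who knows the prior and uses a Bayesian mechanism, provided the adversary may announce which component of his mixture was drawn. In this sense, dominant strategies cost only $o(\Delta_J)$.

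For comparison, consider the standard model without inspection and types in $[\ell,1]$. Let the types be independent, with $\Pr(\nu_j-\ell\ge t)=\alpha/t$ for $t\in[\alpha,1-\ell]$ and $\alpha=(1-\ell)e^{-J}$. The mean is $\ell+(J+1)\alpha$. By \citet{myerson}, agent $j$ pays at most $\ell\,\E[x_j]+\alpha$ in expectation, so $\E[\bar\nu-R]\ge\alpha$. Without inspection, the loss is thus at least of order $e^{-J}$ on every interval.

\subsection{A Closed-Form Mechanism}

Let $J\ge3$ and define
\[
\delta=\delta_J=2Je^{-(1-2\lambda)/r},\qquad g(y)=2\lambda+r\ln\big(J(2y-1)\big)\quad(y\ge1).
\]
Put $B_j=\max\{\sum_{i\ne j}\nu_i,\delta\}$, and call agent $j$ \emph{dominant} if $\nu_j>B_j$. At most one agent is dominant.
\begin{itemize}
\item If $j$ is dominant, set $x_j=g(\nu_j/B_j)$ and $p_j=\bar\nu$. All other agents receive nothing and pay nothing.
\item If nobody is dominant, set $x_j=\min\{\nu_j/\max\{T,\delta\},\,2\lambda\}$ and $p_j=\nu_jx_j$ for all $j$.
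\end{itemize}

\begin{theorem}\label{thm:simple}
This mechanism is feasible, and $R\ge\bar\nu\min\{1,T/\delta\}$ at every profile. In particular, $R\ge\bar\nu$ whenever $T\ge\delta$, and $R\ge\bar\nu-\delta/(4J)$ always.
\end{theorem}

Since $e^{\lambda/r}=e/r$, the bound on the loss is $\delta/(4J)=\frac{e^2}{2r^2}e^{-1/r}=O(J\ln^2J)\,\Delta_J$. When the types avoid a neighborhood of zero, there is no loss.

\begin{corollary}\label{cor:exact}
Let $\mathcal F$ be any nonempty set of distributions on $[\delta/J,1]$, and let the ambiguity set contain all joint distributions with marginals in $\mathcal F$. The closed-form mechanism is robustly optimal, and its guarantee is $\inf_{F\in\mathcal F}\E_F[\nu]$.
\end{corollary}

This covers known moments, a known marginal, and a ball of marginals in any metric. In each case, the seller guarantees as much as she could if she observed the types before allocating.

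\subsection{An Asymptotically Optimal Mechanism}\label{sec:ration}

To obtain the leading constant, we give each agent a logarithmic demand and ration the demands in order of the bids. The slope $r$ is just enough to make an unrationed agent pay $\lambda\nu_j$. We raise it slightly, so that the agents who are served also cover those who are not. The larger of two increases applies only on an initial range and uses little capacity.

Let $J\ge1470$ and set
\begin{gather*}
d=7\lambda,\qquad \sigma=5d^2,\qquad \varepsilon=\lambda^3,\qquad L=2\ln(1/\varepsilon),\\
r_1=\Lambda^{-1}(\lambda+\sigma),\qquad r_2=\Lambda^{-1}(\lambda+\varepsilon).
\end{gather*}
Define $D(y)=0$ for $y\le1$ and
\[
D(y)=r_2\ln y+(r_1-r_2)\min\{\ln y,L\}\qquad\text{for }y\ge1,
\]
and let $b$ solve $D(1/b)=1$. The \emph{base} and the \emph{demand} of agent $j$ are
\[
b_j=\max\Big\{b,\ \varepsilon\max_{i\ne j}\nu_i\Big\},\qquad d_j=D(\nu_j/b_j)\le1 .
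\]
Serve the agents in decreasing order of their reports, breaking ties by index. Each receives the smaller of his demand and the remaining capacity, and pays
\begin{equation}\label{eq:pay}
p_j(\bnu)=\inf_{0\le t\le\nu_j}\big\{\nu_j\big(x_j(\bnu)-x_j(t,\bnu_{-j})\big)+t\big\}.
\end{equation}

\begin{theorem}\label{thm:ration}
The rationing mechanism is feasible, and $b=(1+O(\ln^2J/J))e^{-1/r}$. At every profile,
\[
R\ge\bar\nu-b\cdot\#\{j:\nu_j<eb/r\}.
\]
Moreover, $R\ge\bar\nu$ whenever $\max_j\nu_j>J^3b$.
\end{theorem}

Together with Lemma~\ref{lem:upper}, this yields Theorem~\ref{thm:main}. It also shows when the Dirac distribution is a worst case.

\begin{theorem}\label{thm:threshold}
For large $J$, there are numbers $\ell_J^-$ and $\ell_J^+$, both of the form
\[
\big(1+O(\ln^2J/J)\big)\,e^{-(1-\lambda)/r},
\]
with the following property. Suppose the seller knows only that each type lies in $[\ell,1]$ and has mean $\mu\in(\ell,1)$. Her optimal guarantee equals $\mu$ if $\ell\ge\ell_J^+$, and it is strictly smaller if $\ell<\ell_J^-$.
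\end{theorem}

\section{Extensions}\label{sec:ext}

\subsection{Asymmetric Agents}

Suppose the agents are divided into classes, each with at least $J\ge3$ members. The marginal of each member of class $c$ lies in a nonempty convex set $\mathcal F_c$, and the dependence is arbitrary. Let $W=\inf_{\mathbb P}\E_{\mathbb P}[\max_j\nu_j]$ be the worst-case first-best surplus. No feasible mechanism guarantees more than $W$.

\begin{corollary}\label{cor:asym}
Running the closed-form mechanism on the $J$ highest reports is feasible and guarantees $W-\delta_J/(4J)$. If all types are at least $\delta_J/J$, it guarantees $W$ and is robustly optimal.
\end{corollary}

The mechanism does not need to know the classes.

\subsection{Noisy Inspection}

Return to symmetric agents. Suppose a lie is detected with probability $q\in(0,1]$ and is otherwise treated as truthful. The final term $t$ in \eqref{IC} then becomes $qt+(1-q)p_j(t,\bnu_{-j})$.

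\begin{corollary}\label{cor:noise}
Let $K=\lceil1/q\rceil$ and suppose that $n=\lfloor J/K\rfloor\ge3$. The optimal guarantee under noisy inspection lies in $[k_1-\delta_n/(4n),\,k_1)$. Hence, for each fixed $q>0$, the shortfall is $\exp(-\Theta(J\ln J))$.
\end{corollary}

\section{Concluding Remarks}\label{sec:end}

With deferred inspection, a few competing agents let the seller guarantee almost all of the worst-case surplus, using a mechanism that needs only an upper bound on the values. The remaining loss comes from types that are spread over many orders of magnitude. It never vanishes on $[0,1]$, and we have determined its asymptotic size.

Two questions remain open. We have not found the exact value on $[0,1]$ for a fixed $J$, and in particular we do not decide whether the two-agent bound of \citet{bb} is tight. Under noisy inspection, we have determined only the order of the exponent.

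\begin{thebibliography}{99}
\bibitem[Alaei et~al.(2024)]{alaei} Alaei, S., Belloni, A., Makhdoumi, A., and Malekian, A. (2024). Optimal auction design with deferred inspection and reward. \emph{Operations Research}, 72(6), 2413--2429.
\bibitem[Bachrach et~al.(2026)]{bachrach} Bachrach, N., Chen, Y.-C., Talgam-Cohen, I., Yang, X., and Zhang, W. (2026). Revenue guarantee equivalence between dominant-strategy and Bayesian mechanisms. arXiv:2610.29208.
\bibitem[Bayrak and Bichler(2026)]{bb} Bayrak, H.~I., and Bichler, M. (2026). Distributionally robust contract design with deferred inspection. arXiv:2506.04767, version of January 2026.
\bibitem[Ben-Porath et~al.(2014)]{bdl} Ben-Porath, E., Dekel, E., and Lipman, B.~L. (2014). Optimal allocation with costly verification. \emph{American Economic Review}, 104(12), 3779--3813.
\bibitem[Brooks and Du(2021)]{brooksdu} Brooks, B., and Du, S. (2021). Optimal auction design with common values: An informationally robust approach. \emph{Econometrica}, 89(3), 1313--1360.
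\bibitem[Carrasco et~al.(2018)]{carrasco} Carrasco, V., Farinha Luz, V., Kos, N., Messner, M., Monteiro, P., and Moreira, H. (2018). Optimal selling mechanisms under moment conditions. \emph{Journal of Economic Theory}, 177, 245--279.
\bibitem[Che(2022)]{che} Che, E.~W. (2022). Distributionally robust optimal auction design under mean constraints. arXiv:1911.07103.
\bibitem[Cr\'emer and McLean(1988)]{cm} Cr\'emer, J., and McLean, R.~P. (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica}, 56(6), 1247--1257.
\bibitem[He and Li(2022)]{heli} He, W., and Li, J. (2022). Correlation-robust auction design. \emph{Journal of Economic Theory}, 200.
\bibitem[Ko\c{c}yi\u{g}it et~al.(2020)]{kocyigit} Ko\c{c}yi\u{g}it, \c{C}., Iyengar, G., Kuhn, D., and Wiesemann, W. (2020). Distributionally robust mechanism design. \emph{Management Science}, 66(1), 159--189.
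\bibitem[Myerson(1981)]{myerson} Myerson, R.~B. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 58--73.
\bibitem[Mylovanov and Zapechelnyuk(2017)]{mz} Mylovanov, T., and Zapechelnyuk, A. (2017). Optimal allocation with ex post verification and limited penalties. \emph{American Economic Review}, 107(9), 2666--2694.
\bibitem[Tullock(1980)]{tullock} Tullock, G. (1980). Efficient rent seeking. In \emph{Toward a Theory of the Rent-Seeking Society}. Texas A\&M University Press.
\bibitem[Zhang(2021)]{zhang} Zhang, W. (2021). Correlation-robust optimal auctions. arXiv:2105.04697.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Elementary estimates}

For $v\ge0$, $t>0$ and $s\in(0,1]$, with the convention $0\ln0=0$,
\begin{equation}\label{eq:basic}
sv\ln(v/t)+t\ge\Lambda(s)\,v .
\end{equation}
Indeed, for $v>0$ the left side is minimized at $t=sv$.

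We also use $\lambda-r=r\ln(1/r)$ and $r\le\lambda/2$. The latter holds because $\Lambda(\lambda/2)\ge\lambda$. For $J\ge1470$, we have $r\ge\lambda^2$, because $\Lambda(\lambda^2)\le\lambda$.

Let $\varphi(m)=m\ln(\lambda-1/m)$ for real $m>J$, and let $m^*=1/(\lambda-r)$. Writing $\rho=\lambda-1/m$, we have
\[
\varphi'(m)=\ln\rho+\frac1{m\rho},\qquad \varphi''(m)=-\frac1{m^3\rho^2}.
\]
At $m^*$ we have $\rho=r$, so $\varphi(m^*)=-1/r$ and $\varphi'(m^*)=0$. For $m\ge m^*$, we have $|\varphi''(m)|\le(\lambda-r)^3/r^2=r\ln^3(1/r)$. Hence
\begin{equation}\label{eq:phi}
\varphi(m)\ge-\frac1r-\frac{(m-m^*)^2}{2}\,r\ln^3(1/r)\qquad(m\ge m^*).
\end{equation}
Here $r\ln^3(1/r)$ is at most $27/e^3$, and it is $O(\ln^2J/J)$.

\begin{lemma}\label{lem:one}
Let $\beta>0$, $s\in[r,1]$ and $v\ge0$. Suppose that $X:[0,v]\to[0,\infty)$ vanishes at all $t\le\beta$ and satisfies $X(v)-X(t)\ge s\ln(v/t)$ for $\beta\le t\le v$. Then, for all $t\in[0,v]$,
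\[
v\big(X(v)-X(t)\big)+t\ge\Lambda(s)v-\beta\,\mathbf 1\{v<e\beta/r\}.
\]
\end{lemma}

\noindent\textbf{Proof.} For $t\ge\beta$, apply \eqref{eq:basic}. For $t<\beta$, the left side is at least $vX(v)\ge sv\ln(v/\beta)$. By \eqref{eq:basic}, this is at least $\Lambda(s)v-\beta$. If $v\ge e\beta/r$, then $v\ge e\beta/s$, and it is at least $\Lambda(s)v$. \Halmos

\subsection{Relegated proofs}

\noindent\textbf{Proof of Lemma~\ref{lem:upper}.} Fix an agent. Let $X_i$ and $P_i$ be his expected allocation and payment when his type is $t_i$. By independence, averaging \eqref{IR} and \eqref{IC} over the other types gives
\[
P_1\le t_1X_1,\qquad P_i\le t_i(X_i-X_{i-1})+t_{i-1}\quad(i\ge2).
\]
Multiply by $\kappa/t_i$ and add. His expected payment is at most
\[
\kappa\big(X_m+(m-1)\rho\big)\le\kappa\big(1+(m-1)\rho\big).
\]
Since $\E[\bar\nu]=\kappa m$, summing over the agents proves \eqref{eq:chain}.

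If $\rho=\lambda-1/m$, then $m-J=Jm\rho$. The right side of \eqref{eq:chain} then equals $J\kappa\rho\ge J(1-\rho)\rho^m$. For $m=\lceil m^*\rceil$, inequality \eqref{eq:phi} gives
\[
J(1-\rho)\rho^m\ge(1-\lambda)\exp\big(-\tfrac12r\ln^3(1/r)\big)\,\Delta_J .
\]
Both remaining claims follow, since $\lambda\le1/2$ and $\exp(-27/(2e^3))>1/2$. \Halmos

\noindent\textbf{Proof of Theorem~\ref{thm:simple}.}

\textbf{Step 1. Allocation and revenue.} If $j$ is dominant, then $y=\nu_j/B_j\le1/\delta$. Hence $J(2y-1)\le e^{(1-2\lambda)/r}$ and $0\le g(y)\le1$. The revenue is $\bar\nu$.

If nobody is dominant, let $M=\max\{T,\delta\}$. The allocations sum to at most $T/M\le1$. Put $\theta=\lambda T/M\le\lambda$. Then
\[
p_j=\min\{\nu_j^2/M,\,2\lambda\nu_j\}\ge2\theta\nu_j-\theta^2M .
\]
Summing gives $R\ge\lambda T^2/M=\bar\nu\min\{1,T/\delta\}$. Finally, $\lambda T(1-T/\delta)\le\lambda\delta/4$.

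\textbf{Step 2. Agents who are not dominant.} Fix $j$ and $\bnu_{-j}$, and write $B=B_j$. A report $t\le B$ receives at most $\min\{t/B,2\lambda\}$. If $\nu_j\le B$, truthful reporting yields payoff zero. A lie $t\le B$ yields at most $\nu_jt/B-t\le0$, and a lie $t>B$ yields at most $\nu_j-t<0$.

\textbf{Step 3. A dominant agent.} Let $\nu_j=yB$ with $y>1$, so that $p_j\le\lambda(y+1)B$. Suppose the report $uB$ receives allocation $a$. It suffices to show that
\begin{equation}\label{eq:dom}
y\big(g(y)-a\big)+u\ge\lambda(y+1).
\end{equation}
The case $u=0$ then gives \eqref{IR}.

If $u\le1$, then $a\le\min\{u,2\lambda\}$, so $y(2\lambda-a)+u\ge2\lambda$. By \eqref{eq:basic},
\[
y\big(g(y)-2\lambda\big)\ge ry\ln(y/\lambda)\ge\lambda y-\lambda .
\]
Adding these two inequalities proves \eqref{eq:dom}.

If $u>1$, then $a=g(u)$, and the left side of \eqref{eq:dom} equals
\[
\Big[ry\ln\frac{y}{u-1/2}+u-\frac12\Big]+\frac12+ry\ln\Big(1-\frac1{2y}\Big).
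\]
The bracket is at least $\lambda y$ by \eqref{eq:basic}. Concavity of the logarithm gives $y\ln(1-1/(2y))\ge-\ln2$. Since $r\le1/6$, we have $1/2-r\ln2\ge1/3\ge\lambda$, which proves \eqref{eq:dom}. \Halmos

\noindent\textbf{Proof of Corollary~\ref{cor:exact}.} Every profile in the support has $T\ge\delta$. Thus the mechanism earns at least $\E[\bar\nu]\ge\inf_{F\in\mathcal F}\E_F[\nu]$. If all agents share one type drawn from $F\in\mathcal F$, no feasible mechanism earns more than $\E_F[\nu]$. \Halmos

\noindent\textbf{Proof of Theorem~\ref{thm:ration}.}

\textbf{Step 1. Parameters.} Since $J\ge1470$, we have $\varepsilon<\sigma\le\lambda/6$ and $d\le1/8$. Hence $r<r_2<r_1\le7\lambda/6$. In particular, $1+\ln(1/r_1)\ge\ln J$. As $L=6\ln J$, this gives
\[
r_1L\le6(\lambda+\sigma)\le d .
\]
Thus $D(e^L)<1$, and $\ln(1/b)=(1-(r_1-r_2)L)/r_2$. On $[r,r_1]$, we have $\Lambda'(s)=\ln(1/s)\ge\frac67\ln J\ge1$. Therefore $(r_1-r_2)L\le7\sigma$ and $r_2-r\le\varepsilon$. It follows that
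\[
\frac1r-\frac{\varepsilon}{r^2}-\frac{7\sigma}{r}\le\ln\frac1b\le\frac1r .
\]
Since $1/r=O(J\ln J)$, this is the claimed estimate of $b$. We also note that $e\varepsilon/r\le e\lambda\le1/2$.

\textbf{Step 2. Feasibility.} When $j$ raises his report, his base is unchanged and his demand weakly rises. The set of agents ahead of him shrinks, and the demands of the other agents weakly fall. So $x_j$ is nondecreasing in $\nu_j$, and it vanishes at $\nu_j=0$. Hence $p_j\ge0$. The infimum in \eqref{eq:pay} can be restricted to rational multiples of $\nu_j$, so $p_j$ is Borel.

Formula \eqref{eq:pay} gives \eqref{IC} for $t\le\nu_j$, and the choice $t=0$ gives \eqref{IR}. For $t>\nu_j$, the right side of \eqref{IC} is at least $\nu_jx_j(\bnu)$, so \eqref{IC} follows from \eqref{IR}.

\textbf{Step 3. Individual payments.} Fix a profile and number the agents in order of service, so that $\nu_1\ge\dots\ge\nu_J$. Put
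\[
\iota_j=b_j\,\mathbf 1\{\nu_j<eb_j/r\}.
\]
Apply Lemma~\ref{lem:one} to $X(t)=D(t/b_j)$, which bounds $x_j(t,\bnu_{-j})$ from above. We obtain
\begin{equation}\label{eq:indiv}
\nu_jd_j\ge\Lambda(s)\nu_j-\iota_j,\qquad\text{and}\qquad p_j\ge\Lambda(s)\nu_j-\iota_j\ \text{ if }x_j=d_j .
\end{equation}
This always holds with $s=r_2$. It holds with $s=r_1$ if $\nu_j\le e^Lb_j$.

Call the profile \emph{low} if $\varepsilon\nu_1\le b$, and \emph{high} otherwise. At a low profile, every base equals $b$, so $\sum_j\iota_j=b\cdot\#\{j:\nu_j<eb/r\}$. At a high profile, every base is at most $\varepsilon\nu_1$, so Step~1 gives
\begin{equation}\label{eq:high}
\iota_j\le\varepsilon\nu_1\,\mathbf 1\{\nu_j<\nu_1/2\}.
\end{equation}
It remains to prove that $R\ge\bar\nu-\sum_j\iota_j$ at low profiles and $R\ge\bar\nu$ at high profiles.

\textbf{Step 4. The case $\nu_2\le\varepsilon\nu_1$.} The first agent always receives his full demand. By \eqref{eq:indiv} with $s=r_2$,
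\[
R\ge p_1\ge(\lambda+\varepsilon)\nu_1-\iota_1\ge\bar\nu-\iota_1 .
\]
At a high profile, $\iota_1=0$ by \eqref{eq:high}. This settles the case.

\textbf{Step 5. A cutoff in the case $\nu_2>\varepsilon\nu_1$.} Now every base is at least $\varepsilon^2\nu_1$, so $\nu_j\le e^Lb_j$ for all $j$. Hence $d_j\le r_1L\le d$, and \eqref{eq:indiv} holds with $\Lambda(s)=\lambda+\sigma$.

Let $S_i=d_1+\dots+d_i$, and let $w$ be the largest index with $S_w\le1$. Agents $1,\dots,w$ receive their full demands. Let $h$ be the least index with $S_h\ge1+d$, and put $\tau=\nu_h$. If there is no such index, put $h=J$ and $\tau=0$.

Suppose $j$ reports $t\le\nu_j$ with $t<\tau$. All agents in $\{1,\dots,h\}\setminus\{j\}$ are then ahead of him. Their demands have not fallen, and they total at least $S_h-d\ge1$. So $j$ receives nothing. For $\tau\le t\le\nu_j$, monotonicity shows that the expression in \eqref{eq:pay} is at least $\tau$. Therefore, for every $j$,
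\begin{equation}\label{eq:dich}
p_j=\nu_jx_j\qquad\text{or}\qquad p_j\ge\tau .
\end{equation}

\textbf{Step 6. Accounting.} Define
\[
\xi_j=p_j-\tau x_j-\lambda(\nu_j-\tau).
\]
If $\tau>0$, the whole good is allocated. Hence $\sum_j\xi_j=R-\bar\nu$ in all cases. For $j\le h$, we have $0\le\nu_j-\tau\le\nu_j$, and scaling the first inequality in \eqref{eq:indiv} gives
\begin{equation}\label{eq:scaled}
(d_j-\lambda)(\nu_j-\tau)\ge\sigma(\nu_j-\tau)-\iota_j .
\end{equation}
We bound $\xi_j$ separately for three groups.
\begin{itemize}
\item[(i)] Let $j>h$. Then $x_j=0$, $p_j\ge0$ and $\nu_j\le\tau$, so $\xi_j\ge0$.
\item[(ii)] Let $w<j\le h$. Then \eqref{eq:dich} gives $p_j\ge\tau x_j$. By \eqref{eq:scaled},
\[
\xi_j\ge-\lambda(\nu_j-\tau)\ge-d_j(\nu_{w+1}-\tau)-\iota_j .
\]
\item[(iii)] Let $j\le w$. We claim that $\xi_j\ge4d^2(\nu_j-\tau)-\iota_j$. If $p_j=\nu_jx_j$, then $\xi_j$ equals the left side of \eqref{eq:scaled}, and the claim follows. Otherwise $p_j\ge\tau$, so $\tau x_j\le d\,p_j$. Using \eqref{eq:indiv} and $\lambda+\sigma\le d$, we get
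\[
\xi_j\ge(1-d)p_j-\lambda\nu_j\ge\big(\sigma-d(\lambda+\sigma)\big)\nu_j-\iota_j\ge4d^2\nu_j-\iota_j .
\]
\end{itemize}

If group (ii) is nonempty, then $S_w>1-d$ and $S_h<1+2d$. So the demands in group (ii) total less than $3d$, and $w>1/d-1$. Apart from the terms $\iota_j$, agents $2,\dots,w$ then contribute at least
\[
(1/d-2)\,4d^2\,(\nu_{w+1}-\tau)\ge3d\,(\nu_{w+1}-\tau),
\]
where we used $d\le1/8$. This covers the deficit of group (ii). Whether or not that group is empty, we conclude that
\[
R-\bar\nu\ge4d^2(\nu_1-\tau)-\sum_{j\le h}\iota_j .
\]

This proves the claim at low profiles. It also proves it at high profiles where $\iota_j=0$ for all $j\le h$. At any other high profile, \eqref{eq:high} gives some $j\le h$ with $\tau\le\nu_j<\nu_1/2$. Then
\[
4d^2(\nu_1-\tau)\ge98\lambda^2\nu_1\ge J\varepsilon\nu_1\ge\sum_j\iota_j ,
\]
so $R\ge\bar\nu$. \Halmos

\noindent\textbf{Proof of Theorem~\ref{thm:main}.} Write $\omega=\omega(\bk)$.

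\textbf{Step 1. The adversary.} Let $F=F_{m,\rho}$ with $m=\lceil m^*\rceil$ and $\rho=\lambda-1/m$. Let $\bk_F$ be its moment vector, and put $\gamma=J(1-\rho)\rho^m>0$.

Suppose that $\theta\in(0,1)$ and that $(\bk-\theta\bk_F)/(1-\theta)$ is the moment vector of a distribution $G$ on $[0,1]$. With probability $\theta$, draw the types independently from $F$. Otherwise, give all agents one common type drawn from $G$. This distribution lies in $\mathcal P_\bk$. Since $R\le\bar\nu$ in the second component, Lemma~\ref{lem:upper} gives
\begin{equation}\label{eq:mix}
k_1-z_J(\bk)\ge\theta\gamma .
\end{equation}
By Assumption~\ref{ass}, every sufficiently small $\theta$ is admissible. Hence $z_J(\bk)<k_1$.

Now fix $\theta\in(0,\omega)$. Conditioning a maximizer in the definition of $\omega$ on a positive type shows that $\bk/(1-\omega)$ is a moment vector. The point $\bk/(1-\theta)$ lies strictly between this vector and the interior point $\bk$. By convexity, it is interior. The mean of $F$ is at most $m\lambda^{m-1}$, which tends to zero, so $\bk_F\to0$. Thus $\theta$ is admissible for all large $J$. By \eqref{eq:mix} and Lemma~\ref{lem:upper},
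\[
\liminf_{J\to\infty}\frac{k_1-z_J(\bk)}{\Delta_J}\ge\theta .
\]
Let $\theta$ increase to $\omega$. If $N=1$, we may instead take $G$ to be the point mass at $1$ and $\theta=(1-k_1)/(1-\E_F[\nu])\ge\omega$, once $J$ is large. This gives the stated error term on this side.

\textbf{Step 2. The seller.} Put $\eta_J=J^3b$, which tends to zero. By Theorem~\ref{thm:ration}, the rationing mechanism satisfies $R\ge\bar\nu-Jb\,\mathbf 1\{\max_j\nu_j\le\eta_J\}$. Its guarantee is therefore at least
\[
k_1-Jb\sup_{F\in\mathcal F_\bk}F([0,\eta_J]).
\]
The limit superior of this supremum is at most $\omega$. To see this, take near-maximizers $F_J$ and pass to a subsequence that converges weakly to some $F_\infty\in\mathcal F_\bk$. For every $\eta>0$, we have $\limsup F_J([0,\eta_J])\le F_\infty([0,\eta])$ along this subsequence. Now let $\eta$ decrease to zero.

If $N=1$, Markov's inequality bounds the supremum by $(1-k_1)/(1-\eta_J)$. Since $Jb=(1+O(\ln^2J/J))\Delta_J$, the proof is complete. \Halmos

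\noindent\textbf{Proof of Theorem~\ref{thm:threshold}.} Put $\ell_J^+=eb/r$. It has the required form because $e/r=e^{\lambda/r}$. If $\ell\ge\ell_J^+$, Theorem~\ref{thm:ration} gives $R\ge\bar\nu$ on $[\ell,1]^J$, so the optimal guarantee is $\mu$.

For the other direction, let $n=\lceil(1-\lambda)m^*\rceil$ and $m'=n/(1-\lambda)\in[m^*,m^*+2]$. Put
\[
\rho_0=\lambda-1/m',\qquad \ell_J^-=\rho_0^{\,n}=e^{(1-\lambda)\varphi(m')}.
\]
This number has the required form by \eqref{eq:phi} and the bound $\varphi(m')\le\varphi(m^*)$, which follows from concavity.

If $\ell<\ell_J^-$, choose $\rho\in(0,\rho_0)$ with $\rho^n\ge\ell$. Then $F_{n+1,\rho}$ is supported in $[\ell,1]$, and
\[
n+1-J-Jn\rho>n+1-J-Jn\rho_0=0 .
\]
By \eqref{eq:chain}, independent draws from this distribution force a positive loss. Give them a small positive probability. With the remaining probability, give all agents a common type in $[\ell,1]$ chosen to restore the mean $\mu$. The optimal revenue under this mixture is below $\mu$. \Halmos

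\noindent\textbf{Proof of Corollary~\ref{cor:asym}.} Break ties by index. An agent who is not selected receives nothing and has net payment zero. He can become selected only by reporting more than his value, which yields a negative payoff. A selected agent who lies either faces the same $J-1$ selected rivals or receives nothing. Feasibility therefore follows from Theorem~\ref{thm:simple}. By that theorem, it suffices to show that the average of the $J$ highest types has expectation at least $W$.

Fix an admissible $\mathbb P$. For each class $c$, let $\bar F_c\in\mathcal F_c$ be the average of the marginals of $J$ of its members. Let $n(t)$ be the number of types above $t$. The expected average of the $J$ highest types is
\[
\int_0^1\E\big[\min\{1,n(t)/J\}\big]\,dt\ \ge\ \int_0^1\max_c\bar F_c((t,1])\,dt .
\]
The right side is the expected highest type when each member of class $c$ has marginal $\bar F_c$ and the types are comonotone. That distribution is admissible, so the right side is at least $W$. \Halmos

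\noindent\textbf{Proof of Corollary~\ref{cor:noise}.} By \eqref{IR}, $p_j(t,\bnu_{-j})\le t$. The noisy incentive constraint therefore implies \eqref{IC}, and the upper bounds of Theorem~\ref{thm:main} still apply.

For the lower bound, form $K$ disjoint groups of $n$ agents and ignore any others. In each group, run the closed-form mechanism for $n$ agents, with allocations and net payments divided by $K$. The total allocation is at most one, \eqref{IR} holds, and
\[
p_j(\bnu)\le\nu_j\big(x_j(\bnu)-x_j(t,\bnu_{-j})\big)+t/K .
\]
Payments are nonnegative and $1/K\le q$, so the noisy incentive constraint holds. By Theorem~\ref{thm:simple}, each group contributes expected revenue at least $(k_1-\delta_n/(4n))/K$. Finally, $\ln(1/\delta_n)=(1+o(1))\,n\ln n$. \Halmos

\end{document}
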